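\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\intt}{{\rm int}}

\begin{document}

\title{A short proof that planar graphs without cycles of length\\ 4, 7 or 9 are DP-3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kang, Jin and Zhu that planar graphs with no cycle of length 4, 7 or 9 are DP-3-colorable. The proof also shows that these graphs are weakly 2-degenerate.
\end{abstract}

\section{Introduction}
All graphs here are finite and simple. A \emph{plane graph} is a planar graph with a fixed embedding.

Many sufficient conditions for a planar graph to be 3-colorable forbid certain cycle lengths. It is enough to forbid triangles \cite{Gr}, or all lengths from 4 to 7 \cite{BGRS}. Contrary to a conjecture of Steinberg, it is not enough to forbid the lengths 4 and 5 \cite{CHKLS}.

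Dvo\v{r}\'{a}k and Postle \cite{DP} introduced DP-coloring, a generalization of list coloring, to show that forbidding the lengths from 4 to 8 guarantees 3-choosability. For DP-3-colorability, it suffices to forbid the lengths $4$ and $9$ together with any two of $5,6,7,8$, with the possible exception of the pair $\{5,8\}$ in \cite{LLYY,LLRYY}. Kang, Jin and Zhu showed that three lengths can suffice, and later did the same for $\{4,6,8\}$ \cite{JKZ}.

\begin{theorem}[\cite{KJZ}]\label{thm_DP}
If a planar graph has no cycle of length 4, 7 or 9, then it is DP-3-colorable.
\end{theorem}

The proof in \cite{KJZ}, the only one we know of, extends a precoloring of a cycle of length at most 13. It classifies the exceptional 12- and 13-cycles, analyzes short paths across the precolored cycle, reduces configurations by identifying vertices and inserting edges, and ends with eight discharging rules. Our proof needs no precoloring and no operation other than deleting vertices. Theorem \ref{thm_DP} follows by greedy coloring from the next statement, in which a \emph{theta} is a graph formed by three internally disjoint paths between two vertices.

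\begin{theorem}\label{thm_theta}
Let $G$ be a connected planar graph of minimum degree at least 3 with no cycle of length 4, 7 or 9. Then $G$ contains a non-spanning theta all of whose vertices have degree 3 in $G$.
\end{theorem}

The same greedy argument gives weak 2-degeneracy, which is known to imply DP-3-colorability \cite{BL}. Liu, Wang and Yang \cite{LWY} proved the following under the extra hypothesis that no 5-cycle meets a triangle in exactly one edge and its ends.

\begin{corollary}\label{cor_wd}
If a planar graph has no cycle of length 4, 7 or 9, then it is weakly 2-degenerate.
\end{corollary}

The idea behind Theorem \ref{thm_theta} is as follows. If the vertices of degree 3 contain no theta, then they induce a forest of disjoint cycles and single vertices. We direct this forest towards its roots, and let each long face pay more to the head of an edge than to its tail. A triangle then has enough charge whenever at most one edge leaves it, and the orientation guarantees this.

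Several ingredients come from earlier work. Counting with the tree-like structure of the low-degree vertices goes back to Gallai \cite{Ga}; see \cite{BKP} for the DP-version of that structure. Using the absence of a subgraph to route charge over long distances is in the spirit of \cite{BKW}. The way we color a theta is a special case of the near-degeneracy lemma of Liu, Loeb, Yin and Yu \cite{LLYY}. The initial charges (up to scaling), and the device of treating a triangle and an adjacent 5-face as one object, are from \cite{KJZ}. Facts like Lemma \ref{lem_faces} are used in both \cite{KJZ} and \cite{LWY}. Everything we need is proved below.

\section{DP-colorings, thetas, and other notations}

\begin{definition}
A graph $G$ is \emph{DP-3-colorable} if the following holds. Whenever each ordered pair $(u,v)$ of adjacent vertices is given a permutation $\sigma_{uv}$ of $\{1,2,3\}$, with $\sigma_{vu}=\sigma_{uv}^{-1}$, there is a map $\phi\colon V(G)\to\{1,2,3\}$ such that $\phi(v)\neq\sigma_{uv}(\phi(u))$ for all such pairs.
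\end{definition}

This agrees with the definition by matchings in \cite{DP}, because every matching between two sets of three colors extends to a perfect one. We say that a colored vertex $u$ \emph{forbids} the color $\sigma_{uv}(\phi(u))$ at its neighbor $v$.

\begin{definition}[\cite{BL}]
Give each vertex of $G$ the value 2. A \emph{step} removes a vertex $u$ and lowers the value of each remaining neighbor by 1, except that it may \emph{spare} one neighbor whose value is smaller than that of $u$. The graph $G$ is \emph{weakly 2-degenerate} if all its vertices can be removed by steps without any value becoming negative.
\end{definition}

The next lemma supplies the orientation described in the introduction.

\begin{lemma}\label{lem_orient}
Let $\Gamma$ be a graph of maximum degree at most 3 that contains no theta. Then the cycles of $\Gamma$ are pairwise vertex-disjoint. Moreover, $\Gamma$ has an orientation in which all cycles are directed and all vertices have out-degree at most 1, except that each cycle may contain one vertex of out-degree 2.
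\end{lemma}

\begin{proof}
Two distinct cycles with a common vertex would have a common edge, and their union would contain a theta. So the cycles are disjoint, and contracting each of them gives a forest. Choose a root in each tree, direct the edges of the tree towards the root, and direct each cycle cyclically.
\end{proof}

We call the exceptional vertex of a cycle its \emph{exit}. An exit has degree 3 in $\Gamma$. Reversing a cycle does not change any out-degree.

In a plane graph, $d(x)$ is the degree of a vertex $x$ or the length of a face $x$. A \emph{$k$-vertex} is a vertex of degree $k$. The term \emph{$k$-face} is reserved for \emph{bounded} faces of length $k$. A face is \emph{large} if it is unbounded or has length at least 10. We write $[v_1\ldots v_k]$ for a face with boundary cycle $v_1\ldots v_k$, and call two faces \emph{adjacent} if they share an edge. A vertex is \emph{external} if it is on the unbounded face. For a cycle $C$, $\intt(C)$ is the set of vertices inside $C$, and $\intt[C]$ is the subgraph formed by $C$ and everything inside it.

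\section{The proof of Theorem \ref{thm_DP}}

All three results will be deduced from the following theorem.

\begin{theorem}\label{thm_main}
Let $G$ be a 2-connected plane graph with no cycle of length 4, 7 or 9, and let $S$ be a set of external vertices. Assume that
\begin{enumerate}[(a)]
\setlength{\itemsep}{0pt}
\item every vertex outside $S$ has degree at least 3, and $\sum_{v\in S}(4-d(v))\leq 4$;
\item every triangle bounds a face, and if a triangle bounds the unbounded face, then $G$ has no 2-vertex.
\end{enumerate}
Then $G-S$ contains a theta all of whose vertices have degree 3 in $G$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_theta} from Theorem \ref{thm_main}]
Call the given graph $G_0$. Let $B$ be an end-block of $G_0$ with cut vertex $z$; if $G_0$ is 2-connected, let $B=G_0$ and let $z$ be any vertex. Then $B$ is 2-connected. Embed $B$ so that $z$ is external.

If no triangle of $B$ has a vertex inside, put $G=B$ and $S=\{z\}$. Otherwise, choose a triangle $T$ with $\intt(T)$ nonempty and as small as possible. Then $\intt[T]$ is 2-connected, and none of its other triangles has a vertex inside. If $\intt[T]$ has no 2-vertex, put $G=\intt[T]$ and $S=V(T)$. If it has a 2-vertex $t$, then $t\in V(T)$, and we put $G=\intt[T]-t$ and $S=V(T)\setminus\{t\}$. This graph is still 2-connected, because the two neighbors of $t$ are adjacent.

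In all three cases, $G-S$ is nonempty and its vertices have the same degree in $G$ as in $G_0$. The set $S$ consists of one or two vertices of degree at least 2, or of three vertices of degree at least 3. So (a) holds. In the first and third cases, $G$ has at least four vertices and no triangle has a vertex inside, so no triangle bounds the unbounded face. Hence (b) holds in all cases. The theta given by Theorem \ref{thm_main} is non-spanning, as it avoids $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_DP} and Corollary \ref{cor_wd} from Theorem \ref{thm_theta}]
Let $G$ be a counterexample to either statement with the fewest vertices. Then $G$ is connected. It has minimum degree at least 3, since a vertex of degree at most 2 can be colored, or removed, last. Let $K$ be the subgraph induced by the vertices of a theta given by Theorem \ref{thm_theta}. Then $K$ is 2-connected and has a vertex of degree 3. It also has a vertex of degree 2, since $G$ is connected and $K\neq G$. So there is an edge $xy$ with $d_K(x)=3$ and $d_K(y)=2$. Let $y'$ be the neighbor of $y$ outside $K$. Order $V(K)$ by putting $x$ first and then listing the other vertices by non-increasing distance from $y$ in $K-x$. Every vertex of $K$ other than $y$ has a later neighbor.

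For Theorem \ref{thm_DP}, color $G-V(K)$ by minimality. As $x$ has no colored neighbor, we can color it so that $x$ and $y'$ forbid the same color at $y$. Now color the rest of $K$ in order. At most two colors are forbidden at each vertex when its turn comes.

For Corollary \ref{cor_wd}, remove $G-V(K)$ by minimality. Now $x$ has value 2 and $y$ has value 1. Remove $x$, sparing $y$, and then remove the rest of $K$ in order. No vertex of $K$ has its value lowered more than twice.
\end{proof}

It remains to prove Theorem \ref{thm_main}. Suppose that $G$ and $S$ form a counterexample. Call a vertex \emph{light} if it is a 3-vertex outside $S$, and \emph{heavy} otherwise. Thus there is no theta on light vertices. A \emph{light face} is a 3-face or 5-face all of whose vertices are light. No two light faces are adjacent.

\subsection{Structural properties}

Every face is bounded by a cycle, so a face that is not large is a 3-, 5-, 6- or 8-face. If two faces share two consecutive edges, then the vertex between these edges has degree 2, and so is external. Hence
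\begin{equation}\label{eq_consec}
\text{no two bounded faces share two consecutive edges.}
\end{equation}

\begin{lemma}\label{lem_faces}
Let $f$ and $g$ be adjacent faces.
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item If $f$ is a 3-face and $g$ is not large, then $g$ is a 5-face and shares only two vertices with $f$.
\item If $f$ is a 5-face and $g$ is a 5- or 6-face, then $g$ is a 5-face and shares only two vertices with $f$.
\end{enumerate}
Consequently, no 3-vertex lies on three 5-faces.
\end{lemma}

\begin{proof}
Let $uv$ be a common edge, and let $P$ be the path obtained from the boundary of $g$ by deleting $uv$.

(1) Let $f=[uvw]$, and suppose that $w$ is on $P$. Then $w$ cuts $P$ into two paths of total length at most 7, and neither is a single edge by \eqref{eq_consec}. So one of them, say the one from $u$ to $w$, has length 2 or 3. It forms a 4-cycle with $wvu$ or with $wu$. Hence $w$ is not on $P$, and $G$ has a cycle of length $d(g)+1$. This forces $d(g)=5$.

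(2) First, $g$ has no chord. Indeed, as there is no 4-cycle, a chord would form a triangle with two consecutive edges of $g$. This triangle would bound a face and contain a 2-vertex. By \eqref{eq_consec} that face would be unbounded, contrary to (b).

Let $f=[uvabc]$. By \eqref{eq_consec} and the absence of chords, neither $a$ nor $c$ is on $P$. If $b$ is on $P$, then by symmetry the part of $P$ from $v$ to $b$ has length 1 or 2. It forms a 4-cycle with $bcuv$ or with $bav$. Hence $b$ is not on $P$ either, and $G$ has a cycle of length $d(g)+3$. This forces $d(g)=5$.

Finally, by (2), three 5-faces around a 3-vertex would be surrounded by a 9-cycle.
\end{proof}

Following \cite{KJZ}, we call the union $H$ of a 3-face $[v_1v_2v_6]$ and an adjacent 5-face $[v_2v_3v_4v_5v_6]$ a \emph{special subgraph}, and call both faces \emph{special}. The \emph{boundary} of $H$ is the 6-cycle $v_1v_2\ldots v_6$. We use this labelling throughout. It is determined up to the symmetry that exchanges $v_2$ with $v_6$ and $v_3$ with $v_5$.

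\begin{lemma}\label{lem_special}
A special subgraph $H$ is an induced subgraph. The faces across $v_1v_2$ and $v_1v_6$ from $H$ are large. The face across any other boundary edge is large or an 8-face.
\end{lemma}

\begin{proof}
An \emph{ear} is a path whose ends are in $H$ and whose edges and inner vertices are not. In $H$ there are $v_1$--$v_3$ paths of lengths 2, 3 and 4, and $v_1$--$v_4$ paths of lengths 3 and 4. As $G$ has no 4-cycle or 7-cycle,
\begin{equation}\label{eq_ear}
\text{an ear of length at most 3 from $v_1$ to $\{v_3,v_4,v_5\}$ has length 2 and ends at $v_4$.}
\end{equation}
Since a 5-cycle has no chord, it follows that $H$ is induced.

Let $g$ be the face across $e\in\{v_2v_3,v_3v_4\}$, and suppose that $g$ is neither large nor an 8-face. By Lemma \ref{lem_faces}, $g$ is a 3- or 5-face that meets the 5-face of $H$ only in $e$. If $v_1$ is not on $g$, then $G$ has a cycle of length $d(g)+4\in\{7,9\}$. If $v_1$ is on $g$, then $g$ contains an ear of length at most 3 from $v_1$ to $v_3$, contrary to \eqref{eq_ear}.

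Now suppose that the face $g$ across $v_1v_2$ is not large. By Lemma \ref{lem_faces}, $g=[v_2v_1xyz]$ and $v_6$ is not on $g$. One of $x,y,z$ is in $H$, as otherwise $G$ has a 9-cycle. So $y=v_4$ by \eqref{eq_ear}. Then $z=v_3$, as otherwise $v_2v_3v_4z$ is a 4-cycle. This contradicts \eqref{eq_consec}. The remaining edges are handled by symmetry.
\end{proof}

A \emph{patch} is a special subgraph, a non-special 3-face, or a non-special light 5-face. By Lemmas \ref{lem_faces} and \ref{lem_special}, and since no two light faces are adjacent, distinct patches are edge-disjoint. So a light vertex is in at most one patch. A light vertex in no patch is \emph{single}, and a \emph{unit} is a patch or a single vertex.

Let $v$ be a light vertex of a patch, other than $v_2$ or $v_6$ in a special subgraph. Then exactly one edge at $v$ is outside the patch, and we call it the \emph{leg} of $v$. The leg is in no patch. Its two faces are the faces across the two boundary edges at $v$. If the vertex $v_2$ of a special subgraph is light, then it has no leg, and the path $v_1v_2v_3$ lies on one large face. The same holds for $v_6$ and $v_1v_6v_5$.

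We now orient $G$. Declare all light vertices \emph{active}, with one exception. In a special subgraph with no light face, a vertex is active only if it lies on one of the paths $v_1v_2v_3$ and $v_1v_6v_5$ and all three vertices of that path are light. Let $\Gamma$ be the subgraph induced by the active vertices, and orient it by Lemma \ref{lem_orient}. Direct each edge with exactly one active end towards that end, and direct the remaining edges arbitrarily. Thus an active vertex has the same out-degree in $G$ as in $\Gamma$.

We are still free to reverse cycles of $\Gamma$. To use this, assign a face $F(v)$ to certain vertices $v$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item If $v$ is single, then $F(v)$ is a large face at $v$ if there is one, and otherwise a longest face at $v$.
\item In a special subgraph, if $v_1,v_2,v_3$ are light, then $F(v_3)$ is the large face containing $v_1v_2v_3$. The face $F(v_5)$ is defined symmetrically.
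\end{itemize}
All these vertices are active. We may assume that, whenever $F(v)$ is defined,
\begin{equation}\label{eq_F}
\text{at least one of the two edges of $F(v)$ at $v$ is directed towards $v$.}
\end{equation}
Indeed, this is automatic unless $v$ is the exit of a cycle $C$. In that case one of the two edges lies on $C$, and we reverse $C$ if necessary. No conflict arises, since $C$ has only one exit.

A vertex with a leg is an \emph{in-vertex} if its leg is directed towards it, and an \emph{out-vertex} otherwise.

\begin{lemma}\label{lem_out}
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item A light face or a non-special 3-face has at most one out-vertex.
\item In a special subgraph, suppose that $v_1$ is an out-vertex and $v_2,v_3$ are light. Then $v_2v_3$ is directed towards $v_2$, and $v_3$ is an in-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A light face is bounded by a directed cycle of $\Gamma$, and only its exit can be an out-vertex. Suppose that a non-special 3-face has exactly two light vertices. They have degree at most 2 in $\Gamma$, and hence out-degree at most 1. So the tail of the edge between them is an in-vertex.

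(2) The vertices $v_1,v_2,v_3$ are active. If $v_6$ is light, then $v_1$ is the exit of the triangle, so the only edge leaving $v_2$ is on the triangle. If $v_6$ is heavy, then $v_1$ and $v_2$ have degree at most 2 in $\Gamma$. So the only edge leaving $v_1$ is its leg, and the only edge leaving $v_2$ is $v_2v_1$. In both cases $v_2v_3$ is directed towards $v_2$. By \eqref{eq_F}, $v_3$ is an in-vertex.
\end{proof}

\subsection{Discharging in $G$}

Give each vertex and each face $x$ the initial charge $ch(x)=10(d(x)-4)$. By Euler's formula, the charges sum to $-80$. Apply the following rules.

\begin{enumerate}[$R1.$]
\setlength{\itemsep}{0pt}
\item A large face sends charge 6 through each of its edges, and an 8-face sends charge 5. If the edge is in a patch, then the patch receives this charge. Otherwise the head and the tail of the edge receive 5 and 1 from a large face, and 3 and 2 from an 8-face.
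\item A 6-face sends $\frac{10}{3}$ to each of its vertices. A 5-face that is in no patch sends $\frac52$ to each of its light vertices.
\end{enumerate}
Afterwards, each patch takes over the charges of its faces and of its light vertices. All charge is now held by units, heavy vertices, and faces in no patch. Write $ch^*(x)$ for the final charge of $x$. We will show that the total is at least $-68$, which is a contradiction.

\begin{claim}\label{cl_rest}
The final charges of the heavy vertices and of the faces in no patch sum to at least $-68$.
\end{claim}

\begin{proof}
Heavy vertices send nothing. Those outside $S$ have degree at least 4, and those in $S$ have total charge at least $-40$ by (a). A large face $f$ ends with $4d(f)-40$. This is nonnegative if $f$ is bounded, and at least $-28$ otherwise. The 6-faces and 8-faces end with 0. A 5-face in no patch has at most four light vertices, so it ends with at least 0. Every 3-face is in a patch.
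\end{proof}

\begin{claim}\label{cl_single}
Let $v$ be a single vertex. Then $ch^*(v)\geq 0$. If $v$ has out-degree 1 and lies on both a large face and an 8-face, then $ch^*(v)\geq 2$.
\end{claim}

\begin{proof}
No edge or face at $v$ is in a patch. So $v$ receives at least $2$, $4$, $\frac{10}{3}$ or $\frac52$ from each incident large face, 8-face, 6-face or 5-face, respectively. If one of the two edges of a face at $v$ is directed towards $v$, then the first two bounds improve to 6 and 5.

By \eqref{eq_F}, $v$ receives at least $6+2+2=10$ if $F(v)$ is large, and at least $5+\frac52+\frac52=10$ if $F(v)$ is an 8-face. Otherwise $v$ lies on three 6-faces by Lemma \ref{lem_faces}, and again receives 10. Under the additional hypothesis, $v$ receives at least $6+5+2$.
\end{proof}

We compute the final charge of a patch one boundary edge at a time. Let $e$ be a boundary edge, and let $f$ be the face across it. Define the \emph{weight} $w(e)$ as the sum of the following terms: $-5$ for each light end of $e$; the charge that $f$ sends through $e$; and the charge that $f$ sends to the light ends of $e$, through their legs or by $R2$. Then the final charge of the patch is the initial charge of its faces plus the weights of its boundary edges.

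Suppose that $e$ has $p$ ends that are in-vertices, $q$ ends that are out-vertices, and $r$ light ends without a leg. If $r>0$, then $f$ is large. If $f$ is neither large nor an 8-face, then the patch is a non-special light 5-face and $f$ is a 5-face in no patch, by Lemmas \ref{lem_faces} and \ref{lem_special}. Therefore
\begin{equation}\label{eq_w}
w(e)=
\begin{cases}
6-4q-5r, &\text{if $f$ is large;}\\
5-2p-3q, &\text{if $f$ is an 8-face;}\\
-5, &\text{if $f$ is a 5-face.}
\end{cases}
\end{equation}

\begin{claim}\label{cl_nonspecial}
If a patch $U$ is a non-special face, then $ch^*(U)\geq 0$.
\end{claim}

\begin{proof}
By Lemma \ref{lem_out}, $U$ has at most one out-vertex. If $U$ is a 3-face, then all adjacent faces are large, and $ch^*(U)\geq -10+6+2+2=0$. Let $U$ be a light 5-face. By Lemma \ref{lem_faces}, no two consecutive edges of $U$ both have a 5-face across them. So at most two edges have weight $-5$. The others have nonnegative weight, since $q\leq 1$. Hence $ch^*(U)\geq 10-5-5=0$.
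\end{proof}

Now let $H$ be a special subgraph. Put $\varepsilon=1$ if $v_1$ is an out-vertex, and $\varepsilon=0$ otherwise. Let $a-4\varepsilon$ and $b-4\varepsilon$ be the total weights of the paths $v_1v_2v_3v_4$ and $v_1v_6v_5v_4$. The initial charges of the two faces cancel, so
\[
ch^*(H)=a+b-8\varepsilon .
\]
By \eqref{eq_w}, the weight of a boundary edge of $H$ with $r=0$ has the following lower bounds.
\begin{center}
\begin{tabular}{c|cccccc}
ends & heavy, heavy & heavy, in & heavy, out & in, in & in, out & out, out\\ \hline
weight at least & $5$ & $3$ & $2$ & $1$ & $0$ & $-2$
\end{tabular}
\end{center}
If $v_2$ is heavy, then $w(v_1v_2)=6-4\varepsilon$ and $w(v_2v_3)+w(v_3v_4)\geq 0$. Thus
\begin{equation}\label{eq_heavy}
a\geq 6 \quad\text{if $v_2$ is heavy.}
\end{equation}
If $v_2$ is light, then $w(v_1v_2)=1-4\varepsilon$, while $w(v_2v_3)$ equals $-3$ if $v_3$ is an out-vertex and $1$ otherwise. Adding $w(v_3v_4)$ gives these lower bounds on $a$.
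\begin{equation}\label{eq_table}
\begin{array}{l|ccc}
\text{$v_2$ light} & \text{$v_4$ heavy} & \text{$v_4$ in} & \text{$v_4$ out}\\ \hline
\text{$v_3$ heavy} & 7 & 5 & 4\\
\text{$v_3$ in} & 5 & 3 & 2\\
\text{$v_3$ out} & 0 & -2 & -4
\end{array}
\end{equation}
The same bounds hold for $b$, with $v_6,v_5$ in place of $v_2,v_3$.

\begin{claim}\label{cl_special}
Let $H$ be a special subgraph with $ch^*(H)<0$. Then $ch^*(H)\geq -2$. Moreover, up to symmetry, $v_3$ is the exit of a cycle of $\Gamma$ that enters $v_3$ along its leg, and this leg lies on a large face and an 8-face.
\end{claim}

\begin{proof}
Suppose that $\varepsilon=0$. By symmetry $a<0$, so $v_2$ and $v_4$ are light and $v_3$ is an out-vertex. If $v_5$ or $v_6$ is heavy, then $a+b\geq -4+4$. Otherwise the 5-face is light, so $v_4$ and $v_5$ are in-vertices by Lemma \ref{lem_out}(1), and $a+b\geq -2+3$. Both cases contradict $ch^*(H)<0$.

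Hence $\varepsilon=1$ and $a+b<8$. By Lemma \ref{lem_out}(2), the last row of \eqref{eq_table} does not occur for $a$ or for $b$. By symmetry $a<4$, so $v_2,v_3,v_4$ are light, $v_3$ is an in-vertex, and $a\geq 2$. Then $b<6$, so $v_6$ is light. As the two faces of $H$ are not both light, $v_5$ is heavy. Thus $b\geq 4$ and $ch^*(H)\geq -2$.

If $v_4$ were an in-vertex, we would have $a+b\geq 3+5$. So $v_4$ is an out-vertex. If the face across $v_3v_4$ were large, we would have $w(v_3v_4)=2$ and $a=4$. So it is an 8-face, and the leg of $v_3$ lies on this face and on the large face $F(v_3)$.

The triangle of $H$ is light, so all light vertices of $H$ are active. The vertex $v_4$ has degree at most 2 in $\Gamma$, so its leg is the only edge leaving it. Hence $v_3v_4$ leaves $v_3$. By Lemma \ref{lem_out}(2), $v_3v_2$ also leaves $v_3$. So $v_3$ is an exit, and its cycle enters it along its leg.
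\end{proof}

For each special subgraph $H$ with $ch^*(H)<0$, fix $v_3$ and a cycle $C$ as in Claim \ref{cl_special}. Let $yv_3$ be the leg of $v_3$. We call the unit containing $y$ the \emph{partner} of $H$.

\begin{claim}\label{cl_partner}
Every partner has final charge at least 2, and distinct special subgraphs have distinct partners.
\end{claim}

\begin{proof}
Let $U$ be the partner of $H$. Since $H$ is induced, $y\notin V(H)$. So $U$ does not contain the exit of $C$, and every vertex of $U$ on $C$ has out-degree 1. We show that $ch^*(U)\geq 2$, and that $C$ is the only cycle of $\Gamma$ that meets $U$ without being contained in $U$. Then $U$ determines $C$, and the exit of $C$ determines $H$.

If $y$ is single, both assertions follow from Claim \ref{cl_single} and Lemma \ref{lem_orient}. Otherwise $yv_3$ is also the leg of $y$, and $y$ is an out-vertex. As this leg lies on an 8-face, $y$ is not on a 3-face. As the cycles of $\Gamma$ are disjoint, $y$ is not on a light face. Hence $U$ is a special subgraph whose 5-face is not light. Label its vertices $u_1,\ldots,u_6$ in the usual way, so that $y\in\{u_3,u_4,u_5\}$. From now on, $a$, $b$ and $\varepsilon$ refer to $U$.

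Case 1: the triangle of $U$ is not light. Since $y$ is active, we may assume by symmetry that $u_1$, $u_2$ and $u_3=y$ are light and $u_6$ is heavy. These three are the only active vertices of $U$. They have degree at most 2 in $\Gamma$, so they all lie on $C$. As $u_3$ is an out-vertex, Lemma \ref{lem_out}(2) gives $\varepsilon=0$. By \eqref{eq_heavy} and \eqref{eq_table}, $ch^*(U)\geq -4+6=2$.

Case 2: the triangle of $U$ is light. Then $C$ avoids this triangle, so by symmetry the edge of $C$ entering $y$ is $u_3u_4$. Now $u_5$ is heavy, and the only active vertices of $U$ off the triangle are $u_3$ and $u_4$. The cycle $C$ uses both their legs, so one is an in-vertex and the other is an out-vertex. The only edge leaving $u_3$ is on $C$, so $u_2u_3$ is directed towards $u_3$, and Lemma \ref{lem_out}(2) gives $\varepsilon=0$. By \eqref{eq_table}, $ch^*(U)\geq\min\{-2+5,\ 2+4\}>2$.
\end{proof}

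By Claims \ref{cl_single}--\ref{cl_partner}, the final charges of the units have a nonnegative sum. With Claim \ref{cl_rest}, the total charge is at least $-68$, whereas it equals $-80$. This contradiction proves Theorem \ref{thm_main}, and with it Theorems \ref{thm_DP} and \ref{thm_theta} and Corollary \ref{cor_wd}.

\end{document}
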